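\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{rot}{}[lemma]
\newenvironment{rotproof}{\noindent}{\hfill$\lozenge$\smallskip}
\newcommand{\defin}{\textbf}
\newcommand{\cont}{\subseteq}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cl}{\operatorname{cl}}

\title[Excluding a planar graph with few disjoint cycles]{Fans, ropes and the treewidth of graphs excluding a planar graph with few disjoint cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Robertson and Seymour proved that, for each planar graph $H$, the graphs with no $H$-minor have a maximum treewidth $f(H)$. Gollin, Hendrey, Oum and Reed asked whether $f(H)=O(n)$ for $n$-vertex planar graphs with $O(n/\log n)$ disjoint cycles. We answer this question in the negative, and we find the exact threshold for $3$-connected planar graphs: a bound on the number of disjoint cycles guarantees that $f$ is linear if and only if that bound is a constant. As an application, we obtain a linear bound on the treewidth of the graphs with no double-wheel minor.
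\end{abstract}
\maketitle

\section{Introduction}

Graphs with few disjoint cycles have been studied both for their structure and for their role as excluded minors. The structural work starts with Dirac~\cite{Dirac} and Lov\'asz~\cite{Lovasz}, who determined the $3$-connected graphs with no two disjoint cycles. The planar ones are the wheels and $K_5$ minus an edge. Costalonga, Reid and Wu~\cite{CRW} extended this to the $3$-connected graphs with an edge lying in no pair of disjoint cycles. The work on excluded minors starts with the theorem of Erd\H{o}s and P\'osa~\cite{EP}. In this paper we answer a question in the second subject.

Our graphs are finite and simple, \defin{disjoint} means vertex-disjoint, and $|G|$ is the number of vertices of $G$. For a planar graph $H$, let $f(H)$ be the maximum treewidth of a graph with no $H$-minor, which exists by \cite{GM5}. Complete graphs show that $f(H)\ge |H|-2$. For the $g\times g$ grid, $f$ is $\Omega(g^2\log g)$ by \cite{RST} and is polynomial in $g$ by \cite{CC}; see \cite{CT,Haj} for improved exponents.

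It is natural to ask when $f(H)=O(|H|)$. This holds for forests~\cite{BRST}, apex-forests~\cite{LS}, wheels~\cite{RT} and subdivisions of a fixed planar graph~\cite{GHOR}. Gollin, Hendrey, Oum and Reed~\cite{GHOR} observed that, if it holds on a class of planar graphs, then the $n$-vertex members of the class have $O(n/\log n)$ disjoint cycles. They asked whether this necessary condition is sufficient. Using \cite{CHJR}, they proved that it is when the components have bounded size. Joret and Micek~\cite{JM} recently proved that $f(H)=O(|H|+k\log k)$ when $H$ is a union of $k$ disjoint cycles, which gives a positive answer for these graphs too. Our first main result shows that the answer in general is negative.

\begin{theorem}\label{lower}
There is a constant $c>0$ such that, for all integers $n\ge 4$ and $1\le k\le n$, some $3$-connected planar graph $H$ with $n$ vertices has at most $k$ disjoint cycles and satisfies $f(H)\ge cn\log k$.
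\end{theorem}

Thus no bound tending to infinity, however slowly, can replace $n/\log n$. Our second main result, whose proof takes most of the paper, shows that a constant bound can.

\begin{theorem}\label{upper}
For each $k$ there is a constant $c_k$ such that every $3$-connected planar graph $H$ with at most $k$ disjoint cycles satisfies $f(H)\le c_k|H|$.
\end{theorem}

\begin{corollary}
Let $\kappa$ be a function from the positive integers to the positive integers. Then $f(H)=O(|H|)$ on the class of $3$-connected planar graphs $H$ with at most $\kappa(|H|)$ disjoint cycles if and only if $\kappa$ is bounded.
\end{corollary}
\begin{proof}
If $\kappa$ is bounded, apply Theorem \ref{upper}. Otherwise $\min\{\kappa(n),n\}$ is unbounded, and Theorem \ref{lower} applies.
\end{proof}

A \defin{double-wheel} consists of a cycle and two nonadjacent vertices, each adjacent to the whole cycle. It is planar and $3$-connected, and it has at most three disjoint cycles. Raymond and Thilikos~\cite{RT} proved that $f(H)=O(n^2\log^2 n)$ for the double-wheel $H$ on $n$ vertices. Theorem \ref{upper} gives the correct order.

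\begin{corollary}
If $H$ is the double-wheel on $n$ vertices, then $f(H)=\Theta(n)$.
\end{corollary}

We do not know whether Theorem \ref{upper} holds without $3$-connectivity, and our constants $c_k$ are far larger than the lower bound in Theorem \ref{lower}.

Our structures bear some resemblance to the description in \cite{CRW}. There, the graphs are built largely from fans with few hubs, and they are analysed by fixing two disjoint paths, the \emph{ropes}, and studying the \emph{steps} between them. Here, fans appear on the side of the excluded graph. A fan has large cycle rank but no two disjoint cycles, and this drives Theorem \ref{lower}. Moreover, every graph in Theorem \ref{upper} consists of boundedly many fan-like pieces. We borrow the word \emph{ropes} for paths on the side of the host graph, where we take linearly many ropes and join them by trees. Related systems of paths appear in \cite{LS,CC,CHJR}. The main new point is Lemma \ref{comb}: of any three such trees, one supplies the hub of a fan of linear size, while the path of the fan is found in the rest of the structure.

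Section \ref{sec-lemmas} contains terminology and preliminary lemmas. In Section \ref{sec-links} we split a well-linked graph into several parts, losing only a constant factor. In Section \ref{sec-scaffolds} we build the ropes and find a large fan. Theorem \ref{upper} is proved in Section \ref{sec-upper}. Theorem \ref{lower} is proved in Section \ref{sec-lower}, which is independent of the other sections.

\section{Lemmas}\label{sec-lemmas}

A \defin{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A-B$ and $B-A$. Its \defin{order} is $|A\cap B|$. A set $X\cont V(G)$ is \defin{$\alpha$-linked} if every separation $(A,B)$ has order at least $\alpha\min\{|X\cap A|,|X\cap B|\}$. It is \defin{well-linked} if this holds with $\alpha=1$. Subsets of a well-linked set are well-linked. By Menger's Theorem, any two subsets of the same size $s$ of a well-linked set are joined by $s$ disjoint paths.

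A \defin{tangle} of order $\tau$ is a set $\T$ of separations of order less than $\tau$ such that
\begin{itemize}
\item for each separation $(A,B)$ of order less than $\tau$, either $(A,B)$ or $(B,A)$ is in $\T$, and
\item $G[A_1]\cup G[A_2]\cup G[A_3]\ne G$ whenever $(A_1,B_1),(A_2,B_2),(A_3,B_3)\in\T$.
\end{itemize}
We call $A$ a \defin{small side} if $(A,B)\in\T$. Suppose that every separation of order less than $\tau$ has a side with fewer than $|Z|/3$ vertices of a set $Z$. Declaring these sides small gives a tangle, the \defin{tangle of $Z$} of order $\tau$. The \defin{rank} of a set $X$ in $\T$ is the least order of a member $(A,B)$ of $\T$ with $X\cont A$, or $\tau$ if there is no such member. A set is \defin{free} if its rank equals its size.

We use the following published results. Parts (a) and (b) are from \cite{GM10}, where (b) is stated in terms of branchwidth. Part (c) is from \cite{BBR}; see also \cite{RW}. Parts (d), (e) and (f) are from \cite{RST}, \cite{DH} and \cite[Section 5]{GM13}, respectively.

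\begin{theorem}\label{known}
The following assertions hold for every graph $G$.
\begin{enumerate}
\item[(a)] The rank in a tangle is the rank function of a matroid on $V(G)$.
\item[(b)] Suppose that $t\ge2$ and $G$ has no tangle of order greater than $t$. Then $G$ has treewidth less than $3t/2$. Moreover, $E(G)$ can be recursively split into two nonempty parts, down to single edges, so that, for each set $R$ that arises, at most $t$ vertices are incident both with an edge in $R$ and with an edge outside $R$.
\item[(c)] Given pairwise intersecting connected subgraphs of $G$, some path meets all of them.
\item[(d)] If $G$ is planar, then $G$ is a minor of the $14|G|\times14|G|$ grid.
\item[(e)] For each $t$ there is a constant $c$, independent of $G$, such that, if $G$ has treewidth at least $cg$ and no $K_t$-minor, then $G$ has a $g\times g$ grid minor.
\item[(f)] Let $Z\cont V(G)$ and fix a model of $K_t$ in $G$ with $t\ge 3|Z|/2$. Suppose that no separation $(A,B)$ of order less than $|Z|$ has $Z\cont A$ and a branch set in $B-A$. Then, for each partition of $Z$ into nonempty sets $Z_1,\dots,Z_r$, there are disjoint connected subgraphs of $G$ containing $Z_1,\dots,Z_r$, respectively.
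\end{enumerate}
\end{theorem}

A free set $X$ is well-linked. Indeed, a separation of order less than $\min\{|X\cap A|,|X\cap B|\}$ would have a small side containing a free set larger than the order of the separation.

\begin{lemma}\label{path}
Let $X$ be a nonempty well-linked set in $G$.
\begin{enumerate}
\item[(a)] If $|S|<|X|/4$, then some component of $G-S$ contains more than half of $X$. In particular, $G$ has treewidth at least $|X|/4-1$.
\item[(b)] There are a path $P$ and at least $|X|/4$ disjoint paths from $X$ to $P$, each meeting $P$ only in its last vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
If the first assertion of (a) fails, some union $U$ of components of $G-S$ contains between $|X|/4$ and $|X|/2$ vertices of $X$. Then the separation $(U\cup S,V(G)-U)$ contradicts the hypothesis. The treewidth bound follows because, in any tree-decomposition, the deletion of some bag leaves no component with more than half of $X$.

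By Theorem \ref{known}(c), some path $P$ meets all connected subgraphs containing more than half of $X$. By (a), fewer than $|X|/4$ vertices cannot separate $X$ from $P$. So (b) follows from Menger's Theorem.
\end{proof}

We say that $G$ is \defin{$X$-minimal} if $X$ is well-linked in $G$, but not in $G-v$ for any $v\notin X$.

\begin{lemma}\label{minimal}
If $G$ is $X$-minimal, then no small side of a tangle of $G$ contains $X$. In particular, $G$ has no tangle of order greater than $|X|$.
\end{lemma}
\begin{proof}
Suppose that $(A,B)$ is in a tangle $\T$ and $X\cont A$. Choose it with $A$ maximal. There is a vertex $v\notin A$. As $X$ is not well-linked in $G-v$, the graph $G$ has a separation $(C,D)$ with $v\in C\cap D$ and of order at most $\min\{|X\cap C|,|X\cap D|\}$.

Since $X$ is well-linked and $X\cont A$, the order of $(A\cap C,B\cup D)$ is at least this minimum. By submodularity, the order of $(A\cup C,B\cap D)$ is at most $|A\cap B|$. The same holds for $(A\cup D,B\cap C)$. Neither of these two separations is in $\T$, by the maximality of $A$. So $A$, $B\cap C$ and $B\cap D$ are small sides, and the subgraphs they induce cover $G$, a contradiction. For the last assertion, note that a tangle of order greater than $|X|$ contains $(X,V(G))$.
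\end{proof}

\begin{lemma}\label{knit}
For each $z$ there is a constant $c$ with the following property. Suppose that $G$ has no $g\times g$ grid minor and that $X$ is well-linked in $G$, with $|X|\ge cg$. Then the conclusion of Theorem \ref{known}(f) holds for every $z$-subset $Z$ of $X$.
\end{lemma}
\begin{proof}
We may assume that $G$ is $X$-minimal. For $c$ large, Lemma \ref{path}(a) and Theorem \ref{known}(e) give a model of $K_{6z}$ in $G$. For a separation of order less than $2z$, the branch sets avoiding the separator all lie on the same side. Declaring the other side small defines a tangle.

Suppose that $(A,B)$ has order less than $z$, with $Z\cont A$ and a branch set in $B-A$. Since $X$ is well-linked, $|X\cap B|<z$. So $(A\cup X,B)$ has order less than $2z$ and belongs to the tangle, contrary to Lemma \ref{minimal}. Hence Theorem \ref{known}(f) applies.
\end{proof}

\section{Links in series}\label{sec-links}

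A \defin{link} of \defin{width} $w$ is a triple $(G,X,Y)$, where $X$ and $Y$ are disjoint $w$-subsets of $V(G)$ whose union is well-linked. Links $(G_i,X_i,Y_i)$, for $1\le i\le q$, of a common width $w'$ are \defin{in series} in $(G,X,Y)$ if the following holds, with $Y_0:=X$ and $X_{q+1}:=Y$. The $G_i$ are disjoint subgraphs of $G$, and $G$ has $(q+1)w'$ disjoint paths, $w'$ of them from $Y_i$ to $X_{i+1}$ for each $0\le i\le q$, which meet the subgraphs $G_i$ only in the prescribed ends.

In this section we find links in series with $w'$ linear in $w$. This is a version of the path-of-sets systems of Chekuri and Chuzhoy~\cite{CC}. Chuzhoy~\cite{Chuzhoy} split such systems with a constant loss in graphs of bounded degree. We cannot afford the logarithmic cost of reducing the degrees, so we give a direct proof. The use of a potential function and a random partition goes back to \cite{CC13}.

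\begin{lemma}\label{cluster}
There is a constant $0<\alpha<1$ with the following property. Let $G$ be $T$-minimal, with $t:=|T|\ge600$. Then there are a subgraph $C$ of $G$ and a set $Z\cont V(C)$ such that
\begin{enumerate}
\item[(a)] $\alpha t\le|Z|\le t/300$,
\item[(b)] $Z$ is $\alpha$-linked in $C$, and
\item[(c)] $Z$ contains each vertex of $C$ that is in $T$ or is incident with an edge outside $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta:=t/300$, $p:=1/7200$ and $\varepsilon:=p^2/40$, and define $\varphi(x):=x+\varepsilon x^2/t$. For $F\cont E(G)$, let $\partial F$ be the set of ends of edges of $F$ that are in $T$ or are incident with an edge outside $F$. Call $F$ \defin{light} if $|\partial F|\le\theta$. Single edges are light. For $R\cont E(G)$, let $\Phi(R)$ be the minimum of $\sum\varphi(|\partial F|)$ over all partitions of $R$ into light sets $F$. Note that $\Phi$ is subadditive on disjoint sets.

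By Lemma \ref{minimal}, there is a recursive splitting of $E(G)$ as in Theorem \ref{known}(b). Each of its sets $R$ has $|\partial R|\le 2t$. If $\Phi(E(G))<6t$, let $R:=E(G)$. Otherwise, let $R$ be a minimal set of the splitting with $\Phi(R)\ge6t$. In both cases $\Phi(R)<12t$. Let $F_1,\dots,F_r$ be a partition attaining $\Phi(R)$, and let $x_i:=|\partial F_i|$. For a vertex $v$, let $d(v)$ be the number of sets $F_i$ containing an edge incident with $v$. Let $D$ be the sum of the values $d(v)$ that are at least two.

\begin{rot}\label{cluster-1}
$D\ge t/4$.
\end{rot}
\begin{rotproof}
If $\Phi(R)\ge 6t$, then $3t\le\sum x_i\le D+|\partial R|\le D+2t$. Otherwise $R=E(G)$. Delete the vertices with $d(v)\ge2$. The edges incident with any remaining component all lie in one $F_i$, so this component has at most $\theta$ vertices of $T$. Now apply Lemma \ref{path}(a).
\end{rotproof}

\begin{rot}\label{cluster-2}
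Some $x_i$ exceeds $\varepsilon t$.
\end{rot}
\begin{rotproof}
Suppose not. Select each $F_i$ independently with probability $p$. Let $F$ be the union of the selected sets, let $W$ be the sum of their values $x_i$, and let $S:=W-|\partial F|\ge0$. At each vertex $v$, form $\lfloor d(v)/2\rfloor$ disjoint pairs from the sets incident with $v$. Then $S$ is at least the total number of these pairs with both members selected. By \ref{cluster-1},
\[\mathbb E S\ge p^2D/3\ge p^2t/12>3\varepsilon t.\]

On the other hand, $\mathbb EW\le12pt=\theta/2$ and $\operatorname{Var}W\le p\sum x_i^2\le\varepsilon t\theta/2$. In particular, $\mathbb EW^2\le t^2$. If $W\le\theta$, then $F$ is light, so the choice of the partition gives $W\le\varphi(|\partial F|)$ and hence $S\le\varepsilon W^2/t$. If $W>\theta$, then $S\le W\le4(W-\mathbb EW)^2/\theta$. Therefore
\[\mathbb ES\le\varepsilon\,\mathbb EW^2/t+4\operatorname{Var}W/\theta\le3\varepsilon t,\]
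a contradiction.
\end{rotproof}

Let $x:=x_i>\varepsilon t$, let $C$ be the subgraph formed by $F_i$, and let $Z:=\partial F_i$. With $\alpha:=\varepsilon^2/5$, items (a) and (c) hold. Let $(A,B)$ be a separation of $C$ of order $s$, and assume that $z_1:=|Z-B|$ is at most $z_2:=|Z-A|$. As $|Z\cap A|\le z_1+s$, to prove (b) it suffices to show that $\varepsilon^2z_1\le4s$. So we may assume that $s<z_1$.

Split $F_i$ into the edges with both ends in $A$ and the remaining edges. The boundaries of these sets have sizes at most $z_1+s$ and $z_2+s$. Both numbers are at most $x$, so both sets are light. Since $\varphi'\le2$ on $[0,\theta]$, the choice of the partition gives $\varphi(x)\le\varphi(z_1)+\varphi(z_2)+4s$. As $x-z_1\ge z_2$ and $x-z_1\ge x/2$, we also have
\[\varphi(x)=\varphi(z_1)+\varphi(x-z_1)+2\varepsilon z_1(x-z_1)/t\ge\varphi(z_1)+\varphi(z_2)+\varepsilon^2z_1.\]
This proves (b).
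\end{proof}

\begin{lemma}\label{side}
There is a constant $\beta>0$ such that the following holds for $r\in\{2,3\}$ and all sufficiently large $w$. Let $S_1,\dots,S_r$ be disjoint $w$-sets whose union is well-linked in $G$. Then $G$ has disjoint subgraphs $G'$ and $C$, and there are disjoint sets $S'_1,\dots,S'_{r+1}\cont V(G')$ and a set $Z\cont V(C)$, all of the same size $b\ge\beta w$, such that
\begin{enumerate}
\item[(a)] $S'_i\cont S_i$ for $i\le r$, and $S'_1\cup\dots\cup S'_{r+1}$ is well-linked in $G'$,
\item[(b)] $Z$ is well-linked in $C$, and
\item[(c)] $G$ has a perfect matching between $S'_{r+1}$ and $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T:=S_1\cup\dots\cup S_r$. We may assume that $G$ is $T$-minimal. Let $C$ and $Z_0$ be given by Lemma \ref{cluster}, so that $2\alpha w\le|Z_0|\le w/100$. Let $G':=G-V(C)$ and $\tau:=\lfloor\alpha|Z_0|/3\rfloor$. Since $Z_0$ is $\alpha$-linked, the tangle of $Z_0$ of order $\tau$ exists both in $C$ and in $G$.

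A separation $(A,B)$ of $G'$ extends to the separation $(A\cup V(C),B\cup Z_0)$ of $G$. So, if its order is less than $\tau':=\lfloor w/2\rfloor$, one of its sides has at most $0.51w$ vertices of $T$. Hence $G'$ has the tangle $\T'$ of $T-Z_0$ of order $\tau'$, and each set $S_i-Z_0$ has rank $\tau'$ in $\T'$. Let $U\cont S_1-Z_0$ be a free set of size $\tau'$.

We check that $G$ has at least $\tau/2$ disjoint paths from $U$ to $C$. If not, some separation $(A,B)$ of order $s<\tau/2$ has $U\cont A$ and $V(C)\cont B$. As $T$ is well-linked and $|U|>s$, we have $|T\cap B|\le s$. Then $(A\cup T,B)$ has order less than $\tau$ and is in the tangle of $Z_0$, contrary to Lemma \ref{minimal}.

Stop these paths at their first vertices in $C$, which lie in $Z_0$. As $Z_0$ is $\alpha$-linked in $C$, these ends form a set of rank at least $\alpha\tau/2$ in the tangle of $Z_0$ in $C$. Keep at least $\alpha\tau/2$ of the paths, chosen so that their ends form a free set, and let $U'$ be the set of their penultimate vertices.

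Suppose that $(A,B)\in\T'$ has order $s$ and $U'\cont A$. Each kept path meets $A\cap B$ or starts in $U\cap A$, and $|U\cap A|\le s$ because $U$ is free. So $|U'|\le2s$. Thus $U'$ contains a set $S'_{r+1}$ of size $b:=\lceil\alpha\tau/4\rceil$ that is free in $\T'$. Since $4b\le\tau'$, Theorem \ref{known}(a) lets us add $b$ new vertices from each $S_i-Z_0$ in turn, keeping the set free. This defines $S'_1,\dots,S'_r$. Finally, let $Z$ be the set of last vertices of the kept paths through $S'_{r+1}$.
\end{proof}

The rerouting argument in the next proof is a form of a lemma of Conforti, Hassin and Ravi~\cite{CHR}.

\begin{lemma}\label{series}
For each $q$ there is a constant $\gamma_q>0$ such that every link of sufficiently large width $w$ contains $q$ links in series of width at least $\gamma_qw$.
\end{lemma}
\begin{proof}
It suffices to treat $q=2$. Indeed, we may then repeatedly split the last link, discard the paths that are not continued, and shrink all widths to the smallest one.

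Let $(G,X,Y)$ be the link. Apply Lemma \ref{side} to $X$ and $Y$, and then to the three resulting sets in the resulting graph $G'$. We obtain disjoint subgraphs $G''$, $C_1$ and $C_2$, and disjoint sets $X'\cont X$, $Y'\cont Y$, $S_1$ and $S_2$ of a common size $b\ge\beta^2w$, whose union is well-linked in $G''$. Moreover, each $S_i$ is matched to a set that is well-linked in $C_i$.

Let $\mathcal P$ be a family of $2b$ disjoint paths of $G''$ from $X'\cup Y'$ to $S_1\cup S_2$. As many of them join $X'$ to $S_1$ as join $Y'$ to $S_2$. Swapping the indices if necessary, we may assume that this number is at least $b/2$. Choose a family $\mathcal Q$ of $\lfloor b/4\rfloor$ disjoint paths of $G''$, each starting in $S_1$ and ending in $S_2$, with as few edges outside the paths of $\mathcal P$ as possible.

Suppose that $P\in\mathcal P$ has an end $z\in S_1$ and meets a path of $\mathcal Q$. Follow $P$ from $z$ to the first vertex $u$ lying on some $Q\in\mathcal Q$. We could replace the part of $Q$ before $u$ by the part of $P$ between $z$ and $u$. By the choice of $\mathcal Q$, the former part uses only edges of $\mathcal P$, so it lies in $P$. Hence $Q$ starts at $z$. It follows that at most $|\mathcal Q|$ paths of $\mathcal P$ ending in $S_1$ meet paths of $\mathcal Q$, and the same holds for $S_2$.

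So $\mathcal P$ contains $\lfloor b/4\rfloor$ paths from $X'$ to $S_1$, and as many from $Y'$ to $S_2$, that avoid all paths of $\mathcal Q$. Extend these three families by the matching edges. Their ends make $C_1$ and $C_2$ into two links in series.
\end{proof}

\section{Scaffolds}\label{sec-scaffolds}

A \defin{scaffold} with $N$ ropes consists of disjoint trees $T_1,\dots,T_\ell$ of maximum degree at most five, called \defin{floors}, distinct vertices $t_j(1),\dots,t_j(N)$ in each $T_j$, and all edges $t_j(i)t_{j+1}(i)$. The path $t_1(i),\dots,t_\ell(i)$ is \defin{rope} $i$. By pruning, we may always assume that every leaf of a floor is on a rope. A link $(G,X,Y)$ \defin{contains} the scaffold if $G$ has a model of it in which, for every $i$, the branch set of $t_1(i)$ meets $X$ and the branch set of $t_\ell(i)$ meets $Y$.

\begin{lemma}\label{scaffold}
For each $\ell$ there is a constant $\delta_\ell>0$ such that every link of sufficiently large width $w$ contains a scaffold with $\ell$ floors and at least $\delta_\ell w$ ropes.
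\end{lemma}
\begin{proof}
First let $\ell=1$, and let $(G,X,Y)$ be the link. By Lemma \ref{path}(b), $G$ has a tree of maximum degree at most three containing a set $X'\cont X$ of size $N\ge w/4$. Add $N$ disjoint paths from $X'$ to $Y$. The union is connected and has maximum degree at most five. Contract each of the $N$ paths, and take a minimal connected subgraph containing the $N$ new vertices. This is a tree with at most $N$ leaves, so at most $N/4$ of its vertices have degree six or more. These are new vertices, and we expand each of them back into its path. The result is a tree of maximum degree at most five in which at least $3N/4$ branch sets meet both $X$ and $Y$.

In general, take $2\ell-1$ links in series. In each odd-numbered link, find a scaffold with one floor, using the same number of ropes each time. Each even-numbered link joins any subset of its first set to any equally large subset of its second set by disjoint paths. So it joins the ropes of two consecutive floors. Absorb all the connecting paths into branch sets.
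\end{proof}

A set $Z\cont V(G)$ is \defin{threadable} if, for every nonempty set $M$ of disjoint pairs from $Z$, adding the pairs of $M$ to $G$ as new edges gives a graph with a path through all the new edges. Subsets of threadable sets are threadable.

\begin{lemma}\label{thread}
There is a constant $\eta>0$ such that, in every link $(G,X,Y)$ of width $w$, the set $X$ has a threadable subset of size $\lfloor\eta w\rfloor$.
\end{lemma}
\begin{proof}
We may assume that $\gamma:=\gamma_3\le1/2$. Fix $\ell$ with $(32/33)^\ell\le\gamma$. Choose $\eta\le\gamma\delta_\ell$ so small that $\eta w\ge4$ makes $w$ large enough for the applications of Lemmas \ref{series} and \ref{scaffold} below. We use induction on $w$. The statement is trivial if $\eta w<4$.

Take three links in series of width $w':=\lceil\gamma w\rceil<w$. The first contains a scaffold with $\ell$ floors and $\lfloor\eta w\rfloor$ ropes. Extend the branch set of each $t_1(i)$ along a connecting path to a vertex of $X$, and let $Z$ be the set of these vertices. Let $M$ be a nonempty set of disjoint pairs from $Z$. Contract the branch sets, so that the edges of $M$ join vertices $t_1(i)$. It suffices to find a path through $M$ in the contracted graph.

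We maintain a family of disjoint paths, called \defin{strings}, that together contain $M$. When we reach $T_j$, the ends of the strings are vertices $t_j(i)$, and the strings have no other vertices in $T_j$ or beyond it. Initially the strings are the edges of $M$. We stop as soon as only one string is left.

Suppose that we reach $T_j$ with $m\ge2$ strings. Root $T_j$, and repeatedly remove a minimal rooted subtree containing at least three ends. Each removed subtree contains at most eleven ends, so we obtain at least $(2m-2)/11\ge m/11$ disjoint subtrees. In each one, take a shortest path joining ends of different strings. It has no end of a string in its interior. Each string is involved in at most two of these paths, so we can choose a third of the paths with no string involved twice. Adding them leaves at most $32m/33$ strings. If $j<\ell$, extend the remaining ends along their ropes to $T_{j+1}$.

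After the last floor, the strings have at most $\gamma\eta w\le\eta w'$ ends. By induction, the first set of the third link has a threadable subset of size $\lfloor\eta w'\rfloor$. Extend the strings disjointly through the second link to vertices of this subset, and join them into one path inside the third link.
\end{proof}

\begin{lemma}\label{leaves}
Let $T$ be a tree with at least two vertices and maximum degree at most five, and let $W\cont V(T)$. Then $T$ has disjoint paths, each joining two distinct leaves, that together contain at least $|W|/6$ vertices of $W$.
\end{lemma}
\begin{proof}
Root $T$ at a leaf and partition it into descending paths, each ending at a leaf. The path containing the root has depth zero. Every other path \emph{hangs} from the parent of its top vertex, and its depth is one more than that of the path containing this parent. At most three paths hang from any vertex. Among them, retain one with the most vertices of $W$. Retain also the path of depth zero. For one of the two parities, the retained paths whose depth has that parity contain at least $|W|/6$ vertices of $W$. Call these paths \emph{chosen}.

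Let $Q$ be a path of the other parity, and list from the top down the chosen paths hanging from $Q$. Join the first to the second, the third to the fourth, and so on, by subpaths of $Q$. If one is left over, continue it down $Q$ to the last vertex of $Q$. Doing this for every $Q$ gives the required paths.
\end{proof}

We can now find a large fan whose path is attached to many ropes.

\begin{lemma}\label{comb}
Let $G$ consist of a scaffold with floors $T_0,\dots,T_4$ and $N\ge30$ ropes, two further disjoint graphs $G^-$ and $G^+$, and edges $z^-(i)t_0(i)$ and $t_4(i)z^+(i)$ for $1\le i\le N$. Suppose that the vertices $z^-(i)$ are distinct and form a threadable well-linked set in $G^-$, and that the same holds for the vertices $z^+(i)$ in $G^+$.

Then, possibly after reversing the order of the floors and swapping $G^-$ with $G^+$, there is a linearly ordered set $J$ of at least $N/120$ indices such that $G-V(G^-\cup T_0)$ has pairwise disjoint connected subgraphs $B$ and $M_i$, for $i\in J$, with the following properties.
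\begin{enumerate}
\item[(a)] $M_i$ contains $t_1(i)$, and it is adjacent to $M_{i'}$ when $i$ and $i'$ are consecutive in $J$.
\item[(b)] $B$ is a tree of maximum degree at most five.
\item[(c)] $M_i$ is adjacent to a vertex $b(i)$ of $B$, and each vertex is $b(i)$ for at most five indices $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $T_q$ has at least $N/10$ leaves for some $q\in\{1,2,3\}$. Let $B$ be $T_q$ minus its leaves. Apply Lemma \ref{path}(b) in $G^+$ to the set of vertices $z^+(i)$ such that $t_q(i)$ is a leaf. We get a path $P$ and at least $N/40$ disjoint paths to $P$. Let $J$ be the set of corresponding indices, ordered along $P$. Let $M_i$ consist of $t_1(i),\dots,t_4(i)$, the path from $z^+(i)$ to $P$, and a suitable subpath of $P$. Then (a)--(c) hold. So we may assume that $T_1$, $T_2$ and $T_3$ each have fewer than $N/10$ leaves.

Root each of these three trees at a vertex on a rope. For $I\cont\{1,\dots,N\}$, let $\overline I$ be the complement of $I$. Let $\cl_j(I)$ be the set of all $i$ such that $t_j(i)$ lies on the path from the root of $T_j$ to $t_j(i')$ for some $i'\in I$. We call $I$ \defin{$j$-closed} if $\cl_j(I)=I$. Each set $\cl_j(I)$ is $j$-closed and contains $I$. Let $D(i)$ be the set of all $i'$ with $i\in\cl_1(\{i'\})$. Any two of the sets $D(i)$ are nested or disjoint.

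\begin{rot}\label{comb-1}
There is a $1$-closed set $I_1$ such that $|I_1|\ge 9N/20$ and $|D(i)\cap I_1|\le|D(i)-I_1|$ for all $i$.
\end{rot}
\begin{rotproof}
Let $I_1$ be a maximal $1$-closed set satisfying the last condition; the empty set satisfies it. Let $s\notin I_1$, and let $s'$ be the element of $\cl_1(\{s\})-I_1$ nearest to the root. The set $I_1\cup\{s'\}$ is $1$-closed, so it violates the condition at some $D(i)$. Then $s\in D(i)$ and $|D(i)-I_1|\le|D(i)\cap I_1|+1$. The maximal sets $D(i)$ satisfying this inequality therefore cover $\overline{I_1}$. They are disjoint and each contains the index of a leaf. Summing over them gives $N-|I_1|\le|I_1|+N/10$.
\end{rotproof}

\begin{rot}\label{comb-2}
There are distinct $p,q\in\{1,2,3\}$ and a $q$-closed set $I$ with $|I\cap\cl_p(\overline I)|>N/10$.
\end{rot}
\begin{rotproof}
Define
\[I_2:=\cl_2(\overline{I_1}),\qquad I_3:=\cl_3(\overline{I_2}),\qquad I_4:=\cl_1(\overline{I_3}).\]
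If the claim fails, then each of $I_1\cap I_2$, $I_2\cap I_3$ and $I_3\cap I_4$ has at most $N/10$ elements.

Every index is in $I_2$ or in $I_3$. Hence $I_1\cap I_4\cont(I_1\cap I_2)\cup(I_3\cap I_4)$, and so $|I_1\cap I_4|\le2N/10$. As $I_4$ is $1$-closed, $\overline{I_4}$ is a disjoint union of sets $D(i)$. By \ref{comb-1}, $|\overline{I_4}\cap I_1|\le|\overline{I_4}\cap\overline{I_1}|$. Since $\overline{I_4}\cont I_3$ and $\overline{I_1}\cont I_2$, the right side is at most $N/10$. Therefore $|I_1|\le3N/10$, contrary to \ref{comb-1}.
\end{rotproof}

Reversing the floors if necessary, we may assume that $p<q$. Let $B$ be the union of the paths of $T_q$ from the root to the vertices $t_q(i)$ with $i\in I$. As $I$ is $q$-closed, $B$ meets no rope with index in $\overline I$. Let $W:=\{t_p(i):i\in I\cap\cl_p(\overline I)\}$.

\begin{rot}\label{comb-3}
Some path $P$ contains at least $N/120$ vertices of $W$ and lies in the union of $T_p$, $G^+$ and the ropes with indices in $\overline I$, each taken from $T_p$ to $G^+$.
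\end{rot}
\begin{rotproof}
Let $T'$ be the minimal subtree of $T_p$ containing all $t_p(i)$ with $i\in\overline I$. Each vertex of $W$ lies in $T'$ or on the path from the root of $T_p$ to $T'$. If this path contains half of $W$, it serves as $P$. Otherwise, by Lemma \ref{leaves}, there are disjoint paths between leaves of $T'$ that cover at least $|W|/12$ vertices of $W$. Their ends are on ropes with indices in $\overline I$. Extend them along these ropes to the vertices $z^+(i)$. As these vertices form a threadable set, the extended paths can be joined in $G^+$ into a single path.
\end{rotproof}

The path $P$ avoids $B$. Let $J$ be the set of all $i$ with $t_p(i)\in W\cap V(P)$, ordered along $P$. Cut $P$ into subpaths, each containing exactly one vertex $t_p(i)$ with $i\in J$. Let $M_i$ be the union of the corresponding subpath with $t_1(i),\dots,t_{q-1}(i)$, and let $b(i):=t_q(i)$. Since $J\cont I$, these subgraphs are disjoint, and (a)--(c) hold.
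\end{proof}

\section{Fans on a bounded core}\label{sec-upper}

A \defin{core} of a graph $H$ is an independent set $K$ of non-isolated vertices such that each component of $H-K$ is a path $v_1,\dots,v_s$ with the following property. There are vertices $a,b,c,d\in K$, not necessarily distinct, such that every edge between the path and $K$ is incident with $a$ or $b$, or is one of $v_1c$ and $v_sd$. The components of $H-K$ are called \defin{spines}.

\begin{lemma}\label{core}
For each $k$ there is a number $m$ such that every $3$-connected planar graph $H$ with at most $k$ disjoint cycles has a subdivision with a core and at most $m$ spines, each with at most $|H|$ vertices.
\end{lemma}
\begin{proof}
Here \emph{bounded} means bounded in terms of $k$. By the theorem of Erd\H{o}s and P\'osa~\cite{EP}, there is a set $F$ of bounded size such that $H-F$ is a forest. We may assume that $|F|\ge3$. As $H$ has no $K_{3,3}$-minor, any family of disjoint connected subgraphs of $H-F$, each with at least three neighbors in $F$, has at most $2\binom{|F|}3$ members. By $3$-connectivity, the components of $H-F$ form such a family.

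Each leaf of $H-F$ has at least two neighbors in $F$. Three leaves of the same component with two common neighbors in $F$ would give a $K_{3,3}$-minor. So the forest $H-F$ has a bounded number of leaves. Hence the set $F'$ of its vertices of degree at least three has bounded size, and $H-F-F'$ is a union of a bounded number of paths.

Traverse each of these paths. Select the current vertex whenever the subpath traversed since the last selection on that path, including the current vertex, has at least three neighbors in $F$. By the first paragraph, the set $F''$ of selected vertices has bounded size. Let $K:=F\cup F'\cup F''$. The number of components of $H-K$ is bounded. Each is a path with at most two neighbors in $F$, and its other edges to $K$ continue it at its ends. Finally, subdivide once each edge with both ends in $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $n:=|H|$, and let $H'$ be a subdivision of $H$ as in Lemma \ref{core}, with core $K$ and $m$ spines. Since $m$ is bounded in terms of $k$, it suffices to find a constant $c$, depending only on $m$, such that every graph $G$ of treewidth at least $cn$ has an $H$-minor. We take $c$ large enough for all the estimates below. By Theorem \ref{known}(d), we may assume that $G$ has no $14n\times14n$ grid minor.

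By Theorem \ref{known}(a) and (b), $G$ has a free set of size at least $cn/2$. Splitting it into two halves, after discarding a vertex if necessary, makes $G$ into a link. By Lemma \ref{series}, this link contains five links in series. Let $G^-$ and $G^+$ be the graphs of the first and the last. By Lemma \ref{thread}, each has a threadable subset in the set facing the other links. By Lemma \ref{scaffold}, the third link contains a scaffold with five floors. Use the second and fourth links to join its ropes to the two threadable sets.

We obtain a minor of $G$ as in Lemma \ref{comb}, in which $N$ is at least $cn$ times a positive absolute constant. We work in this minor, with $J$, $B$, $M_i$ and $b(i)$ as in that lemma. Let $s:=|J|\ge N/120$.

First we divide the structure into $m$ independent parts. Assign each $i\in J$ to the vertex $t_0(i)$ of $T_0$ and to the vertex $b(i)$ of $B$. Let $h:=s/(60m)\ge1$. In each of these two trees, choose a root and repeatedly remove a minimal rooted subtree with at least $h$ assigned indices. This partitions the tree into at most $61m$ subtrees, each with at most $5h+5\le s/(6m)$ indices. Likewise, partition $J$ into at most $61m$ intervals of size at most $s/(6m)$.

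A \emph{triple} consists of one part from each of the three partitions. Its \emph{common} indices are those belonging to all three of its parts. The parts of fewer than $m$ triples account for at most $s/2$ indices. So we can greedily choose $m$ triples, no two sharing a part, each with at least
\[\frac{s}{2(61m)^3}\ge15n+3\]
common indices. Associate one triple with each spine.

Consider a spine $v_1,\dots,v_r$ with vertices $a,b,c',d\in K$ as in the definition of a core, where $c'$ plays the role of $c$. Let its triple consist of $A'\cont T_0$, $B'\cont B$ and an interval. Let $i_1$, $i_2$ and $i_3$ be the first, second and last common indices. Deleting $t_0(i_1)$, $t_0(i_2)$ and $t_0(i_3)$ from $A'$ leaves at most fifteen components. One of them, $A''$, contains $t_0(i)$ for at least $n\ge r$ common indices $i$. Call these indices \emph{good}, and let $i_4$ be one of them.

Split the interval of $J$ from $i_2$ to $i_3$ into $r$ consecutive blocks, each containing a good index. The branch set of $v_j$ is the union of the $M_i$ over the $j$th block. We add $t_0(i_2)$ to the branch set of $v_1$ and $t_0(i_3)$ to that of $v_r$. Consecutive branch sets are adjacent. Each of them is also adjacent to both of the connected sets
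\[V(A'')\qquad\text{and}\qquad B'':=V(B')\cup V(M_{i_1})\cup\{t_0(i_1)\}.\]
Moreover, $A''$, $B''$, the branch set of $v_1$ and the branch set of $v_r$ are adjacent to $z^-(i_4)$, $z^-(i_1)$, $z^-(i_2)$ and $z^-(i_3)$, respectively. Label these four vertices of $G^-$ by $a$, $b$, $c'$ and $d$, in this order.

The sets built for different spines are disjoint, and they avoid $G^-$. We have labelled $4m$ distinct vertices of a well-linked set of $G^-$ of size $N$, and every vertex of $K$ occurs as a label. By Lemma \ref{knit}, $G^-$ has disjoint connected subgraphs $K_v$, for $v\in K$, such that $K_v$ contains all vertices labelled $v$. For each spine, add $A''$ to $K_a$ and add $B''$ to $K_b$. The resulting subgraphs, together with the branch sets of the spine vertices, form a model of $H'$. So $G$ has an $H$-minor.
\end{proof}

\section{Fans in sparse graphs}\label{sec-lower}

Robertson, Seymour and Thomas~\cite{RST} obtained their lower bound for grids from random graphs of large girth, in which every cycle uses many vertices. We use a stronger property of sparse random graphs, proved by a standard first-moment count. The \defin{cycle rank} of a connected graph with $s$ vertices and $e$ edges is $e-s+1$. Logarithms are natural.

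\begin{lemma}\label{random}
There is a constant $L_0$ such that, whenever $r\ge8$ and $N$ are integers with $L:=\log(N/r)\ge L_0$, some graph $G$ on $N$ vertices has the following properties.
\begin{enumerate}
\item[(a)] The treewidth of $G$ is at least $N/4-1$.
\item[(b)] Every connected subgraph of $G$ of cycle rank $r$ has more than $rL/20$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Join each pair of vertices independently with probability $20/N$. The probability that there are two disjoint sets of at least $N/4$ vertices each, with no edge between them, is at most $3^Ne^{-5N/4}$. This is less than $1/2$ for $L_0$ large.

If (a) fails, then deleting some set of at most $N/4$ vertices leaves only components with at most $N/2$ vertices. Some union of these components has between $N/4$ and $N/2$ vertices, and the other components have at least $N/4$ vertices in total. So (a) fails with probability less than $1/2$.

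A connected graph of cycle rank $r$ is a spanning tree with $r$ further edges. Hence the expected number of such subgraphs with $s$ vertices is at most
\[\binom Ns s^{s}\left(\frac{es^2}{2r}\right)^r\left(\frac{20}N\right)^{s-1+r}\le N(20e)^s\left(\frac{10es^2}{rN}\right)^r.\]
Let $s\le rL/20$. Since $20e<e^4$ and $r/N=e^{-L}$, the right side is at most $N(L^2e^{-4L/5})^r$. For $L_0$ large, this is at most $Ne^{-rL/2}$. Summing over at most $N$ values of $s$, we see that (b) fails with probability at most
\[N^2e^{-rL/2}=r^2e^{2L-rL/2}\le r^2e^{-rL/4}.\]
For $L_0$ large, this is less than $1/2$ for every $r\ge8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
The wheel on $n$ vertices has no two disjoint cycles and has $f\ge n-2$. So, by decreasing $c$, we may assume that $k$ exceeds any given absolute constant. Let $j:=\lfloor k/20\rfloor$ and $r:=\lfloor n/j\rfloor-3$. Then $r\ge17$ and $jr\ge4n/5$.

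Take a wheel whose rim has $n-j-1$ vertices, and partition the rim into $j$ paths, each with at least $r+1$ vertices. For each path, add a new vertex adjacent to all vertices of that path. Call the resulting $n$-vertex graph $H$. It is planar, since the new vertices can be drawn inside the rim and the hub outside. It is $3$-connected, since it is obtained from a wheel by adding vertices of degree at least three. Deleting the hub, the new vertices and one rim vertex leaves a path. So $H$ has at most $j+2\le k$ disjoint cycles. On the other hand, $H$ contains $j$ disjoint fans, each of cycle rank $r$.

Let $N:=\lfloor jr\log j/40\rfloor$. As $j$ is large, $L:=\log(N/r)\ge\log j\ge L_0$. Let $G$ be given by Lemma \ref{random}, and suppose that $G$ has an $H$-minor. For each of the $j$ fans, take a spanning tree in each of its branch sets and one edge of $G$ for each of its edges. This gives $j$ disjoint connected subgraphs of $G$ of cycle rank $r$. Together they have more than $jrL/20>N$ vertices, a contradiction. Therefore $f(H)\ge N/4-1\ge cn\log k$ for an absolute constant $c>0$.
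\end{proof}

\end{document}
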